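\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbf C}
\newcommand{\ot}{\otimes}
\newcommand{\pot}{\mathbin{\widehat\otimes}}
\newcommand{\tens}{\otimes\cdots\otimes}
\newcommand{\Db}{\Delta_\bullet}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condMone}{Condition M1}
\newtheorem*{condMthree}{Condition M3}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Matrix-like Banach algebras and a geometric series]
{Simplicial triviality of matrix-like Banach algebras by a geometric series}
\author{Claude}
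\date{Autonomous unpublished manuscript}
\keywords{Bounded Hochschild cohomology, H-unital, simplicially trivial,
amplification}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Gr\o nb\ae k's theorem that
$\cH^n(\fA,\fA^*)$ vanishes when $\fA$ is a strongly H-unital Banach algebra
with a bounded matrix-like structure. The map that repeats an element $N$
times along the diagonal acts on homology as multiplication by $N$, while its
norm is bounded independently of $N$. A geometric series then shows that every
cycle is a boundary. Excision is not used, one of the three matrix conditions
of the original theorem is dropped, and degree $0$ is included. The
applications to approximable operators on $\ell_p(X)$ and $L_p(\mu,X)$ need
only $N=2$.
\end{abstract}

\maketitle

\section{Introduction}

A Banach algebra $\fA$ is \emph{simplicially trivial} if its bounded
Hochschild cohomology groups $\cH^n(\fA,\fA^*)$ vanish for all $n\geq0$. In
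degree $0$ this says that there is no non-zero bounded trace, and in degree
$1$ that $\fA$ is weakly amenable. Christensen and Sinclair \cite{CS} proved
simplicial triviality for $C^*$-algebras without bounded traces, and Wodzicki
\cite{W2} treated stable $C^*$-algebras and $\cB(H)$. For the algebra $\cA(E)$
of approximable operators on a vector-valued sequence or function space $E$,
weak amenability was obtained under approximation hypotheses by Dales,
Ghahramani and Gr\o nb\ae k \cite{DGG} and by Blanco \cite{B}. Gr\o nb\ae k
\cite{G} then passed to all degrees:

\begin{introtheorem}
For every Banach space $X$ and $1\leq p<\infty$, strong H-unitality of
$\cA(\ell_p(X))$ implies its simplicial triviality.
\end{introtheorem}

His general result \cite[Theorem 2.1]{G} states that
$\cH^n(\fA,\fA^*)=\{0\}$, $n\geq1$, for every strongly H-unital Banach algebra
satisfying three conditions M1, M2 and M3.\footnote{Hypotheses and numbering
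are those of the preprint of \cite{G}. We have not consulted the journal
version. As we recall its abstract, it keeps strong H-unitality and a growth
condition on diagonal matrices, and uses an extension by an amenable algebra.}
His proof extends a cocycle to a larger algebra by bounded excision, and finds
a possibly unbounded primitive by algebraic excision. It then makes the
primitive bounded by means of two chain homotopies and two generalized limits.

We prove both theorems, the general one without M2 and for all $n\geq0$. The
argument uses a single endomorphism $\Delta$ of $\fA$, which sends $a$ to $N$
interleaved diagonal copies of $a$. For every cycle $y$, the difference between
$\Delta y$ and $Ny$ is a boundary. In a given degree $N^{-1}\Delta$ is a strict
contraction once $N$ is large. Every cycle is therefore of the form
$y-N^{-1}\Delta y$, and so is a boundary. All chains have their entries in
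$\fA$, so neither excision nor the homology or amenability of an auxiliary
algebra is needed. The only results quoted in the proofs of the two theorems
are the uniform boundedness, open mapping and Hahn--Banach theorems.

The idea of gaining a factor $1/N$ from $N$ diagonal copies is taken from
\cite[(31)--(33)]{G}. For unital algebras, the fact that $\Delta$ acts on
homology as $N$ is a standard consequence of Morita invariance
\cite[\S1.2]{L}, and its $K$-theoretic analogue is familiar from Cuntz's work
\cite{C}. Our maps $F_q$ are relatives of the homotopies in \cite[\S1.2]{L} and
\cite[(18)]{G}. The recursion in Proposition~\ref{degree} is a diagram chase of
the kind used with the Dennis--Waldhausen double complex; see \cite[\S2]{GGW}
for that complex in the Banach setting. The simplification offered here has
three parts: one endomorphism of all of $\fA$ replaces the block diagonal maps
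on the separate corners, its action on homology is computed directly from the
definition of strong H-unitality, and a geometric series finishes the proof.

\section{The set-up}

Let $\fA$ be a complex Banach algebra. Put $\bC_n=\fA^{\widehat\otimes(n+1)}$
for $n\geq0$, where $\pot$ is the projective tensor product, and put
$\bC_{-1}=\{0\}$. The face maps $d_i\colon\bC_n\to\bC_{n-1}$ are zero for
$n=0$, and otherwise
\[
d_i(a_0\tens a_n)=
\begin{cases}
a_0\tens a_ia_{i+1}\tens a_n,&0\leq i<n,\\
a_na_0\ot a_1\tens a_{n-1},&i=n.
\end{cases}
\]
They satisfy $d_id_j=d_{j-1}d_i$ for $i<j$. The homology of $\bC_\bullet$ for
the Hochschild differential $\delta=\sum_{i=0}^n(-1)^id_i$ is
$\cH_n(\fA,\fA)$, and the cohomology of the Banach dual complex is
$\cH^n(\fA,\fA^*)$. The words cycle and boundary always refer to $\delta$. The
\emph{bar complex} has the same spaces and the differential
$\beta=\sum_{i=0}^{n-1}(-1)^id_i$.

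\begin{definition}[Wodzicki \cite{W1}]
The algebra $\fA$ is \emph{strongly H-unital} if the projective tensor product
of its bar complex with any Banach space is exact.
\end{definition}

A \emph{bounded multiplier} $x$ of $\fA$ is a pair of bounded linear maps
$a\mapsto xa$ and $a\mapsto ax$ such that $(xa)b=x(ab)$, $(ax)b=a(xb)$ and
$(ab)x=a(bx)$. The bounded multipliers form a unital algebra. The identity
$(xa)y=x(ay)$ holds whenever $a$ is a product. In a strongly H-unital algebra
products span a dense subspace, so it holds for all $a$, and we omit brackets.

\begin{definition}
An \emph{$N$-fold amplification} of a strongly H-unital algebra $\fA$ is a map
\[
\Delta(a)=\sum_{r=1}^Ns_rat_r\qquad(a\in\fA),
\]
where $s_r,t_r$ are bounded multipliers with $t_rs_r=1$ and $t_rs_{r'}=0$ for
$r\neq r'$.
\end{definition}

These relations give
\begin{equation}\label{rel}
t_r\Delta(a)=at_r,\qquad \Delta(a)s_r=s_ra,\qquad
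\Delta(a)\Delta(b)=\Delta(ab).
\end{equation}
In particular $\Db=\Delta\tens\Delta$ commutes with $\delta$. Its norm on
$\bC_n$ is at most $\|\Delta\|^{n+1}$.

We next recall the matrix-like structure of \cite{G}. It is given by bounded
multipliers $S,R$ with $RS=1\neq SR$. Put
\[
\fA_k=\{a\in\fA\mid R^ka=aS^k=0\},\qquad \fA_\infty=\bigcup_{k\geq1}\fA_k .
\]
The multipliers $e_{ij}=S^{i-1}(1-SR)R^{j-1}$, $i,j\geq1$, are matrix units,
and $e_{11}+\dots+e_{kk}=1-S^kR^k$. Hence $a\mapsto(e_{1i}ae_{j1})$ identifies
$\fA_\infty$ with the finitely supported matrices over $\fA_1$, and $\fA_k$
with those supported in the first $k$ rows and columns. The map
$a\mapsto SaR$ moves a matrix one step down the diagonal. A scalar matrix with
finitely many non-zero entries in each row and column acts on both sides of
$\fA_\infty$ by matrix multiplication. We keep the labels of \cite{G} for the
two conditions that we use.

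\begin{condMone}
The subalgebra $\fA_\infty$ is dense in $\fA$, and for each $a\in\fA$
\[
\sup_{k,N\geq1}\Bigl\|\sum_{r=1}^NS^{rk}aR^{rk}\Bigr\|<\infty .
\]
\end{condMone}

\begin{condMthree}
Let $\cU$ be the group of signed permutation matrices that differ from the
identity in only finitely many entries. There is $C>0$ such that
$\|Ua\|\leq C\|a\|$ and $\|aU\|\leq C\|a\|$ for all $U\in\cU$ and
$a\in\fA_\infty$.
\end{condMthree}

Condition M2 of \cite{G} concerns the algebraic H-unitality and cohomology of
the finite matrices in a dense subalgebra. It plays no part here.

\section{The theorem}

\begin{theorem}\label{main}
If a strongly H-unital Banach algebra $\fA$ satisfies {\rm M1} and {\rm M3},
then
\[
\cH_n(\fA,\fA)=\{0\}\quad\text{and}\quad\cH^n(\fA,\fA^*)=\{0\}
\qquad\text{for all }n\geq0 .
\]
\end{theorem}

The matrix conditions enter only through the following reduction.

\begin{proposition}\label{ampl}
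Under these hypotheses there is a constant $L$ such that, for every $N$, the
algebra $\fA$ has an $N$-fold amplification of norm at most $L$.
\end{proposition}

\begin{proof}
Let $v$ be a matrix of zeros and ones with at most one $1$ in each row and
column, and let $a\in\fA_k$. The product $va$ depends only on the first $k$
columns of $v$. Replace the zero columns among these by unit vectors, so that
the $k$ columns become distinct, and complete them to a permutation matrix
$U\in\cU$. Let $U'\in\cU$ be $U$ with the replaced columns negated. Then
$va=\frac12(Ua+U'a)$, so $\|va\|\leq C\|a\|$ by M3. The same argument with rows
gives $\|av\|\leq C\|a\|$. As $\fA_\infty$ is dense, $v$ extends to a bounded
multiplier of $\fA$.

For $1\leq r\leq N$ let $s_r$ be the matrix of this kind whose ones are at the
positions $(N(j-1)+r,\,j)$, $j\geq1$, and let $t_r$ be its transpose. Then
$t_rs_r=1$ and $t_rs_{r'}=0$ for $r\neq r'$, so we have an $N$-fold
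amplification $\Delta$. Given $k$, let $V\in\cU$ be the matrix of a permutation
that takes $rk+j$ to $N(j-1)+r$ for $1\leq r\leq N$ and $1\leq j\leq k$. Then
\[
\Delta(a)=V\Bigl(\sum_{r=1}^NS^{rk}aR^{rk}\Bigr)V^{-1}\qquad(a\in\fA_k).
\]
By M1 and the uniform boundedness theorem, the sum has norm at most $K\|a\|$,
with $K$ independent of $a$, $k$ and $N$. By M3 and density,
$\|\Delta\|\leq C^2K$.
\end{proof}

\section{The proof}

In the next two propositions $\fA$ is any strongly H-unital Banach algebra and
$\Delta$ is any $N$-fold amplification of it.

\begin{proposition}\label{degree}
If $n\geq0$ and $z\in\bC_n$ is a cycle, then $\Db z-Nz$ is a boundary.
\end{proposition}

\begin{proof}
Split the differential as $\delta=\beta_q+\gamma_q$, where
\[
\beta_q=\sum_{i<q}(-1)^id_i,\qquad \gamma_q=\sum_{i\geq q}(-1)^id_i .
\]
Let $0\leq q\leq n$. The sequence
\begin{equation}\label{exact}
\bC_{n+1}\xrightarrow{\ \beta_{q+1}\ }\bC_n\xrightarrow{\ \beta_q\ }\bC_{n-1}
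\end{equation}
is exact, by exactness in degree $q$ of the bar complex tensored with
$\fA^{\widehat\otimes(n-q)}$. (The empty tensor power is $\mathbb C$. For $q=0$
the assertion is that $\beta_1$ is onto.) Summing the identities
$d_id_j=d_{j-1}d_i$ over $i\leq q<j$ with signs $(-1)^{i+j}$ gives
\begin{equation}\label{anti}
\beta_{q+1}\gamma_{q+1}=-\gamma_q\beta_{q+1}\quad\text{on }\bC_{n+1}.
\end{equation}

We interpolate between $\Db$ and $N$. On $\bC_m$ put $F_0=\Db$ and
$F_{m+1}=N\cdot\mathrm{id}$, and for $1\leq q\leq m$ define a bounded operator
$F_q$ by
\begin{multline*}
F_q(a_0\tens a_m)\\
=\sum_{r=1}^Ns_ra_0\ot a_1\tens a_{q-1}\ot a_qt_r\ot
\Delta(a_{q+1})\tens\Delta(a_m).
\end{multline*}
For $1\leq q\leq m$ we have, on $\bC_m$,
\begin{equation}\label{faces}
d_iF_q=
\begin{cases}
F_{q-1}d_i,&i<q,\\
F_qd_i,&i\geq q.
\end{cases}
\end{equation}
Indeed, for $i<q$ this is immediate when $q\geq2$, and it is the definition of
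$\Delta(a_0a_1)$ when $q=1$. The cases $i\geq q$ are the following identities,
which come from \eqref{rel} and $t_rs_r=1$:
\begin{align*}
a_qt_r\,\Delta(a_{q+1})&=a_qa_{q+1}t_r&&(q=i<m),\\
\Delta(a_i)\,\Delta(a_{i+1})&=\Delta(a_ia_{i+1})&&(q<i<m),\\
\Delta(a_m)\,s_ra_0&=s_ra_ma_0&&(q<i=m),\\
\textstyle\sum_ra_mt_r\,s_ra_0&=Na_ma_0&&(q=i=m).
\end{align*}

Starting from $z_0=z$, we construct $z_1,\dots,z_{n+1}\in\bC_n$ with
$\beta_qz_q=\gamma_qz_q=0$. This condition holds for $q=0$, since $\beta_0=0$
and $\gamma_0=\delta$. Given $z_q$ with $q\leq n$, use \eqref{exact} to choose
$w_q\in\bC_{n+1}$ with $\beta_{q+1}w_q=z_q$, and put
$z_{q+1}=-\gamma_{q+1}w_q$. By construction and by \eqref{faces},
\begin{equation}\label{step}
\delta w_q=z_q-z_{q+1},\qquad
\delta F_{q+1}w_q=F_qz_q-F_{q+1}z_{q+1}.
\end{equation}
The first equation shows that $z_{q+1}$ is a cycle, and \eqref{anti} gives
$\beta_{q+1}z_{q+1}=\gamma_qz_q=0$. Hence also $\gamma_{q+1}z_{q+1}=0$, as
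required.

Both equations in \eqref{step} telescope. Since $F_0z_0=\Db z$ and
$F_{n+1}z_{n+1}=Nz_{n+1}$, we obtain
\[
\delta\sum_{q=0}^n(F_{q+1}w_q-Nw_q)
=(\Db z-Nz_{n+1})-N(z-z_{n+1})=\Db z-Nz.\qedhere
\]
\end{proof}

\begin{proposition}\label{vanish}
If $n\geq0$ and $\|\Delta\|^{n+1}<N$, then $\cH_n(\fA,\fA)=\{0\}$ and
$\cH^n(\fA,\fA^*)=\{0\}$.
\end{proposition}

\begin{proof}
Let $z\in\bC_n$ be a cycle. The operator $N^{-1}\Db$ has norm less than $1$ on
$\bC_n$ and preserves the closed subspace of cycles. So
\[
y=\sum_{j=0}^\infty(N^{-1}\Db)^jz
\]
is a cycle, and $z=y-N^{-1}\Db y$ is a boundary by Proposition~\ref{degree}.
Thus $\cH_n(\fA,\fA)=\{0\}$.

Now let $D\in\bC_n^*$ be a cocycle. It vanishes on boundaries, hence on all
cycles. If $n=0$, this says that $D=0$. If $n\geq1$, then also
$\|\Delta\|^n<N$, so by the first part $\delta(\bC_n)$ is the space of
$(n-1)$-cycles, which is closed. By the open mapping theorem the functional
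$\delta c\mapsto D(c)$ is bounded on this space. A Hahn--Banach extension
$\phi\in\bC_{n-1}^*$ satisfies $D=\phi\circ\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $n$, take $N>L^{n+1}$ in Proposition~\ref{ampl} and apply
Proposition~\ref{vanish}.
\end{proof}

\section{Some applications}

For the usual algebras of operators an amplification is already at hand, and
Proposition~\ref{ampl} can be skipped.

\begin{theorem}\label{ideals}
Let $1\leq p\leq\infty$, and let $E$ be a Banach space that is linearly
isometric to $E\oplus_pE$. Let $\mathfrak J\subseteq\mathfrak I$ be closed
two-sided ideals of $\cB(E)$. If $\mathfrak I/\mathfrak J$ is strongly
H-unital, then it is simplicially trivial.
\end{theorem}

\begin{proof}
Identify $E$ with $E\oplus_pE$, and let $s_1,s_2$ and $t_1,t_2$ be the
coordinate injections and projections, regarded as elements of $\cB(E)$. They
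act as bounded multipliers of $\mathfrak I/\mathfrak J$. The resulting
$2$-fold amplification is induced by $a\mapsto a\oplus a$, so its norm is at
most $1$. Proposition~\ref{vanish} applies in every degree.
\end{proof}

Separating odd and even coordinates shows that $E=\ell_p(X)$ and $E=c_0(X)$
qualify. The choice $\mathfrak I=\cA(\ell_p(X))$, $\mathfrak J=\{0\}$ proves
the theorem of the introduction. A unital algebra is strongly H-unital, because
$c\mapsto1\ot c$ contracts its bar complex. So $\cB(\ell_p(X))$ and all its
quotients by closed ideals are simplicially trivial, for every $X$. For the
Calkin algebra this removes the approximation hypothesis made in
\cite[\S4]{G}.

\begin{remark}
The direct argument matters when $p=1$. For the usual shifts, the rank one
operator $(x_j)\mapsto(\sum_jx_j,0,0,\dots)$ on $\ell_1$ has distance at least
$1$ from every finitely supported matrix. The density required in M1 therefore
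fails in $\cA(\ell_1)$. Theorem~\ref{ideals} does not need it.
\end{remark}

Finally we recover the corollary on function spaces in \cite{G}. Here, and
only here, we quote two further results. A Banach algebra with a bounded
one-sided approximate identity is strongly H-unital \cite{W1}. The measure
algebra of a finite non-atomic measure is a countable direct sum of measure
algebras of cubes $\{0,1\}^\kappa$, with $\kappa$ infinite, each carrying a
multiple of its usual product measure \cite{M}.

\begin{corollary}
Suppose that $1\leq p<\infty$, that $L_p(\mu)$ is infinite-dimensional, and
that $X$ has the bounded approximation property. Then $\cA(L_p(\mu,X))$ is
simplicially trivial.
\end{corollary}

\begin{proof}
The space $E=L_p(\mu,X)$ has the bounded approximation property. Hence $\cA(E)$
has a bounded left approximate identity and is strongly H-unital. It remains to
see that $E$ is isomorphic to a space covered by Theorem~\ref{ideals}.

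Take a maximal family of sets of finite positive measure whose pairwise
intersections are null, and decompose each member into atoms and cubes. This
gives $E=\ell_p(\Gamma,X)\oplus_pY$, where $Y$ is an $\ell_p$-sum of spaces
$L_p(\{0,1\}^\kappa,X)$. Splitting each cube along one coordinate shows that
$Y$ is isometric to $Y\oplus_pY$. If $\Gamma$ is infinite, it follows that $E$
is isometric to $E\oplus_pE$. If $\Gamma$ is finite, at least one cube occurs.
Then $Y$ contains a complemented copy of $\ell_p(X)$, which absorbs
$\ell_p(\Gamma,X)$, and $E$ is isomorphic to $Y$.
\end{proof}

\end{document}
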